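\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}

\begin{document}
\title{Coercive Conserved Quantities and Sharp Growth Laws for the Vector Non-linear Schrödinger Equation with Balanced Loss and Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $n$-component Non-linear Schrödinger Equation (NLSE) is studied when its loss-gain matrix $\bA$ is pseudo-hermitian with respect to the matrix $\bG$ of the non-linearity. The equation is known to be integrable, but its standard conserved quantities do not control the derivatives of a solution unless $\bG$ is definite. We construct conserved quantities that do, for every hermitian $\bG$ and for data of any size. On the line, for every $s>-1/2$, the $H^s$ norm of each component is comparable for all time to that of the linear evolution $e^{-i\bA t}\bQ_0$. On the circle, every smooth solution is bounded in all Sobolev norms once the factor $e^{-i\bA t}$ is removed, but the bound is in general not uniform in the data. The largest $H^m$ norm reached within time $T$ from a ball of data is of exact order $1$, $T^{1/2}$ or $T$ according as a non-zero $\bG$ is definite, singular semi-definite or indefinite. These rates hold for every integer $m\ge1$ and are attained by exact elliptic solutions.
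\end{abstract}

\section{Introduction}

The NLSE and its vector extension \cite{man} describe coupled optical modes and multi-component condensates, and they are among the best studied integrable equations. Integrability survives when the intensity in the cubic term is replaced by an arbitrary hermitian form $\bQ^\dagger\bG\bQ$ \cite{mmp,zs,wang}. If the form is indefinite one obtains the mixed, or hyperbolic, Manakov system. Its solitons can be singular and can be amplified in collisions \cite{kanna}, and it is one of the standard forms in Masaki's recent classification of two-component cubic systems with a fourth conserved quantity \cite{masaki}. Interest in ${\cal PT}$-symmetric optics has led to the addition of loss, gain and linear coupling to such models \cite{kyz}, and to their non-local versions \cite{am,sg}.

Ghosh \cite{pkg} showed that a linear term $\bA\bQ$ can be removed without changing the non-linearity if $\bA$ is $\bG$-pseudo-hermitian; see \cite{gg} for modulated and non-local extensions. Under the same condition Sinha \cite{sinha} constructed a Lax pair, one-soliton solutions and infinitely many conserved quantities for two components. As noted there, these quantities are not positive in general. The conserved energy, for instance, begins with $\int\bQ_x^\dagger\bG\bQ_x\,dx$, which may stay constant while $\bQ_x$ becomes large. This difficulty cannot be avoided in the presence of strong loss and gain. A definite $\bG$ makes $\bA$ similar to a hermitian matrix, so a non-singular $\bG$ must be indefinite at every exceptional point and throughout the broken phase.

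For the scalar NLSE, bounds in $H^s(\mathbb R)$ that are uniform in time are known for all $s>-1/2$ from the work of Koch and Tataru \cite{kt} and of Killip, Vi\c san and Zhang \cite{kvz}. For indefinite $\bG$ the determinant used in those papers has an indefinite quadratic part. Pelinovsky, Zezyulin and Konotop \cite{pzk} proved global existence in $H^1$ for related ${\cal PT}$-symmetric systems, with a bound that may grow in time. To our knowledge, no bound on the derivatives that is uniform in time has been available for large solutions with indefinite $\bG$.

The aim of this paper is to supply the missing conserved quantities and to determine the growth of solutions, for any number of components and any hermitian $\bG$. On the line, the non-linearity changes each Sobolev norm by at most a constant factor, uniformly on bounded sets of data (Theorem 1). On the circle the same holds for each single solution (Theorem 2). Uniformity in the data, however, fails on the circle unless $\bG$ is definite or zero, and we find the exact rate at which it fails (Theorem 3).

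Several ingredients come from earlier work. The operator $L$ used below is the Lax operator of the constrained KP hierarchy \cite{kss,ss}, and matrix-valued non-local charges of the vector NLSE appear in the study of its Yangian symmetry \cite{mrsz}. The use of powers of a self-adjoint Lax operator, applied to the solution, as energies follows Gérard and Lenzmann \cite{gl}. The integration over an imaginary spectral parameter follows \cite{kt,kvz}. Solutions built from Lamé functions go back at least to Hioe \cite{hioe}, and the exchange of energy between two Fourier modes was studied for another cubic system by Grébert, Paturel and Thomann \cite{gpt}. What is new is the coercivity for arbitrary signature, the functionals on the circle, and the three theorems.

The paper is organized as follows. Section 2 introduces the model and the basic operator identity. Sections 3 and 4 treat the line and the circle. Section 5 gives the exact solutions that attain the growth rates. Section 6 comments on the non-local reduction, and the last section is a summary.

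\section{The model and a self-adjoint Lax operator}

We consider
\be
i\bQ_t-\bQ_{xx}-\bA\bQ-2(\bQ^\dagger\bG\bQ)\bQ=0,\qquad \bG^\dagger=\bG,\qquad \bA^\dagger\bG=\bG\bA,
\label{eq}
\ee
where $\bQ(x,t)\in\mathbb C^n$ and $\bA,\bG$ are constant matrices. The sign of the interaction is included in $\bG$, which may be singular. The initial value $\bQ_0\ne0$ is a Schwartz function on $\mathbb R$ or a smooth function on $\mathbb T=\mathbb R/2\pi\mathbb Z$. On $\mathbb T$ we use the measure $dx/2\pi$. The $L^2$ product $\langle f,g\rangle$ is antilinear in $f$, its norm is $\|\cdot\|$, and $D=-i\partial_x$. We write $X\asymp Y$ if $C^{-1}Y\le X\le CY$.

After a constant unitary change of basis we may assume $\bG={\rm diag}(g_1,\dots,g_n)$. As in \cite{pkg}, put $\bW=e^{i\bA t}\bQ=(w_1,\dots,w_n)^T$. Since $\bQ^\dagger\bG\bQ=\bW^\dagger\bG\bW$, Eq. (\ref{eq}) becomes
\be
\partial_tw_a=iHw_a,\qquad H=D^2-V,\qquad V=2\sum_ag_a|w_a|^2 .
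\label{w}
\ee
Three remarks follow.

\medskip\noindent i) The matrix ${\rm diag}(e^{-i\bA t},1)$ is a gauge transformation from the Lax pair of Eq. (\ref{w}) to the one in \cite{sinha}. The restriction on the norming constants imposed in \cite{sinha} is therefore unnecessary. The matrix scattering coefficient need not commute with $\bA$, since it simply evolves by conjugation with $e^{-i\bA t}$.

\medskip\noindent ii) All components of $\bW$ solve the same scalar equation $f_t=iHf$, and $V$ is real. Let $U(t)$ be its unitary propagator, which preserves the Schwartz class and $C^\infty(\mathbb T)$. Then
\be
\bQ(t)=U(t)\,e^{-i\bA t}\bQ_0 ,
\label{factor}
\ee
and the Gram matrix $\bN$, with entries $N_{ab}=\langle w_a,w_b\rangle$, is conserved.

\medskip\noindent iii) Since $H^1$ is an algebra, the solution exists locally in time and keeps its smoothness and decay as long as its $H^1$ norm stays bounded. The estimates below hold on any interval of existence, so they also show that it is global.

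\medskip
Let $J$ be convolution with a distribution $\eta$, and define the operator
\[
K_J=\sum_ag_a\,w_a\,J\,\bar w_a .
\]
Its kernel is $\gamma(x,y)\eta(x-y)$, where $\gamma(x,y)=\sum_ag_aw_a(x)\bar w_a(y)$. By Eq. (\ref{w}), $\gamma_t=i(H_x-H_y)\gamma$. The kernel of $[H,K_J]$ is
\[
(H_x-H_y)(\gamma\eta)=\eta\,(H_x-H_y)\gamma-2\eta'\,(\partial_x+\partial_y)\gamma ,
\]
and that of $[D,K_{DJ}]$ is $-\eta'(\partial_x+\partial_y)\gamma$. Hence
\be
\partial_tK_J=i[H,K_J]-2i[D,K_{DJ}].
\label{KJ}
\ee
Moreover $[H,D]=[D,V]$ and $V=2K_1$, so that
\be
\partial_t(D-K_J)=i[H,D-K_J]-2i[D,K_{1-DJ}].
\label{lax}
\ee
If $J$ is symmetric, then $D-K_J$ is symmetric for the ordinary, positive $L^2$ product, whatever the signs of the $g_a$. This is the source of coercivity.

We shall need one estimate. For $0<h\le1$ and an integer $j\ge0$ put $\|f\|_{(j)}^2=\sum_{l\le j}\|(hD)^lf\|^2$. If $\eta$ is a bounded function, then
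\be
\|K_Jf\|_{(j)}\le C\,\|\bW\|_{(j)}^2\,\|f\|_{(j)},
\label{Kb}
\ee
with $C$ independent of $h$. Indeed, for $l\le j$ the Leibniz rule and the Cauchy--Schwarz inequality give
\[
\|(hD)^lJ(\bar w_af)\|_{L^\infty}\le\|\eta\|_{L^\infty}\|(hD)^l(\bar w_af)\|_{L^1}\le C\|w_a\|_{(j)}\|f\|_{(j)},
\]
and a second use of the Leibniz rule gives (\ref{Kb}).

\section{Conserved quantities and bounds on the line}

On $\mathbb R$ let $D^{-1}$ be convolution with $\frac i2\,{\rm sgn}\,x$, and put
\[
K=K_{D^{-1}},\qquad L=D-K .
\]
The operator $K$ is symmetric, and the Hilbert--Schmidt norm of each of its terms gives $\|K\|\le\frac12\|\bG\|\|\bQ_0\|^2$. Thus $L$ is self-adjoint on $H^1$, and it preserves the Schwartz class. Eq. (\ref{lax}) reads $L_t=i[H,L]$, whence
\be
L(t)=U(t)L(0)U(t)^{-1}.
\label{unit}
\ee

\noindent{\bf Conserved quantities:} By Eq. (\ref{unit}), the matrix $\langle w_a,F(L)w_b\rangle$ is conserved for every bounded Borel function or polynomial $F$. In particular, each integer $p\ge0$ gives a conserved hermitian matrix $({\bf M}_p)_{ab}=\langle w_a,L^pw_b\rangle$. The traces $\tr(\bG{\bf M}_p)$ inherit the signs of $\bG$, as do the quantities listed in \cite{sinha}. The plain traces
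\[
\tr{\bf M}_{2m}=\sum_a\|L^mw_a\|^2
\]
are positive for every $\bG$. We now turn this positivity into estimates.

\medskip\noindent{\bf The range $s\ge0$:} Eq. (\ref{unit}) and the bound on $K$ give at once
\be
\big|\,\|DU(t)f\|-\|Df\|\,\big|\le\|\bG\|\,\|\bQ_0\|^2\,\|f\| .
\label{H1}
\ee
More generally, suppose that $\|U(t)f\|_{H^j}\asymp\|f\|_{H^j}$, with constants depending only on $j$, $\bG$ and a bound on $\|\bQ_0\|_{H^j}$. This is true for $j=0$. Then $\bW(t)$ is bounded in $H^j$, and (\ref{Kb}) with $h=1$ shows that, uniformly in $t$,
\[
\|f\|_{H^{j+1}}\asymp\|L(t)f\|_{H^j}+\|f\|_{H^j}.
\]
Since $L(t)U(t)f=U(t)L(0)f$, we obtain $\|U(t)f\|_{H^{j+1}}\asymp\|f\|_{H^{j+1}}$. The constants still depend on the data only through $\|\bQ_0\|_{H^j}$. Induction on $j$, followed by interpolation of the linear maps $U(t)^{\pm1}$, gives
\be
\|U(t)f\|_{H^s}\asymp\|f\|_{H^s}
\label{Us}
\ee
for all $s\ge0$, with constants determined by $s$, $\bG$ and a bound on $\|\bQ_0\|_{H^s}$.

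\medskip\noindent{\bf The range $-1/2<s<0$:} Write $s=-\rho$. For $\lambda\ge1$ put $\Lambda_\lambda=(\lambda^2+D^2)^{1/2}$ and $\|f\|_{r,\lambda}=\|\Lambda_\lambda^rf\|$. We claim that
\be
\Theta_\lambda=\Lambda_\lambda^{-1/2}K\Lambda_\lambda^{-1/2}\quad\text{satisfies}\quad
\|\Theta_\lambda\|\le C_0\,\lambda^{2\rho-1}\|\bW\|_{-\rho,\lambda}^2 ,
\label{theta}
\ee
where $C_0$ depends only on $\rho$ and $\bG$. The scaling $\bW(x)\mapsto\lambda^{-1}\bW(x/\lambda)$ reduces the claim to $\lambda=1$.

Fix a component $w$ and Schwartz functions $f,g$. Put $\phi=\bar wf$, $\psi=\bar wg$, $\phi_1=(1+\partial_x)^{-1}\phi$ and $\psi_1=(1+\partial_x)^{-1}\psi$. Integration by parts gives $\langle\phi,D^{-1}\psi\rangle=\langle\phi_1,D^{-1}\psi_1\rangle+\langle D\phi_1,\psi_1\rangle$. Therefore
\[
|\langle f,wD^{-1}\bar wg\rangle|\le\tfrac12\|\phi_1\|_{L^1}\|\psi_1\|_{L^1}+\|\phi\|_{H^{-1/2}}\|\psi\|_{H^{-1/2}} .
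\]
Because $\rho<1/2$, multiplication is bounded from $H^{1/2}\times H^{1/2}$ to $H^\rho$. By duality, $\|\phi\|_{H^{-1/2}}\le C\|w\|_{H^{-\rho}}\|f\|_{H^{1/2}}$. Next, if $|\chi|\le1$, then $\chi_1=(1-\partial_x)^{-1}\chi$ satisfies $|\chi_1|\le1$ and $|\chi_1'|\le2$. Multiplication by $\chi_1$ is thus bounded on $L^2$, on $H^1$, and hence on $H^\rho$. It follows that
\[
\|\phi_1\|_{L^1}=\sup_{|\chi|\le1}\Big|\int\bar wf\chi_1\,dx\Big|\le C\|w\|_{H^{-\rho}}\|f\|_{H^{1/2}} .
\]
The same bounds hold for $\psi$, and (\ref{theta}) follows.

Now fix $\kappa\ge1$ and define
\[
\delta(t)=C_0\kappa^{2\rho-1}\|\bW(t)\|_{-\rho,\kappa}^2,\qquad
F_t(f)=\int_\kappa^\infty\lambda^{-2\rho}\,{\rm Im}\langle f,(L(t)-i\lambda)^{-1}f\rangle\,d\lambda .
\]
By Eq. (\ref{unit}), $F_t(U(t)f)$ does not depend on $t$. For $\lambda\ge\kappa$ we have $\|\Theta_\lambda\|\le\delta(\lambda/\kappa)^{2\rho-1}$ and
\[
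L-i\lambda=\Lambda_\lambda^{1/2}\big[(D-i\lambda)\Lambda_\lambda^{-1}-\Theta_\lambda\big]\Lambda_\lambda^{1/2},
\]
where $(D-i\lambda)\Lambda_\lambda^{-1}$ is unitary. If $\delta\le1/2$, the Neumann series gives
\[
\big|\langle f,[(L-i\lambda)^{-1}-(D-i\lambda)^{-1}]f\rangle\big|\le2\|\Theta_\lambda\|\,\|f\|_{-1/2,\lambda}^2
\le2\delta\,\kappa^{1-2\rho}\lambda^{4\rho-2}\|f\|_{-\rho,\kappa}^2 .
\]
Replacing $L$ by $D$ therefore changes $F_t(f)$ by at most $2\delta(1-2\rho)^{-1}\|f\|_{-\rho,\kappa}^2$. For $D$ itself, the Fourier weight is
\[
\int_\kappa^\infty\frac{\lambda^{1-2\rho}}{\lambda^2+\xi^2}\,d\lambda\asymp(\kappa^2+\xi^2)^{-\rho}.
\]
Hence there are $\delta_0>0$ and $C_1\ge1$, depending only on $\rho$, such that
\[
C_1^{-1}\|f\|_{-\rho,\kappa}^2\le F_t(f)\le C_1\|f\|_{-\rho,\kappa}^2\qquad\text{whenever }\delta(t)\le\delta_0 .
\]
Choose $\kappa$ so large that $C_0\kappa^{2\rho-1}\|\bQ_0\|_{H^{-\rho}}^2\le\delta_0/(2C_1^2)$. As long as $\delta(t)\le\delta_0$, conservation of $\sum_aF_t(w_a)$ gives $\delta(t)\le C_1^2\delta(0)\le\delta_0/2$. By continuity this holds for all $t$. Conservation of $F_t(U(t)f)$ then proves (\ref{Us}) for $s=-\rho$.

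Combining (\ref{Us}) with Eq. (\ref{factor}), we reach the following conclusion.

\medskip\noindent{\bf Theorem 1.} {\it Let $s>-1/2$ and $R>0$. There is $C=C(s,R,\bG)$ such that every Schwartz solution of Eq. (\ref{eq}) on $\mathbb R$ with $\|\bQ_0\|_{H^s}\le R$ satisfies
\[
C^{-1}\|{\bf c}^\dagger e^{-i\bA t}\bQ_0\|_{H^s}\le\|{\bf c}^\dagger\bQ(t)\|_{H^s}\le C\,\|{\bf c}^\dagger e^{-i\bA t}\bQ_0\|_{H^s}
\]
for all $t\in\mathbb R$ and all ${\bf c}\in\mathbb C^n$.}

\medskip
Thus all solutions are bounded if $\bA$ is diagonalizable with real spectrum, and in particular for the mixed Manakov system, where $\bA=0$. At an exceptional point or in the broken phase, every one of these norms grows at exactly the polynomial or exponential rate of $e^{-i\bA t}\bQ_0$.

\section{Conserved quantities and bounds on the circle}

On $\mathbb T$ the operator $D$ has no inverse, and the last term in Eq. (\ref{lax}) cannot be made to vanish in the same way. Let $J_{-1}$ be the projection on the constants. For $r\ge0$, let $J_r$ be the Fourier multiplier equal to $\xi^{-r-1}$ for $\xi\ne0$ and to $0$ for $\xi=0$. All these operators have bounded kernels, so (\ref{Kb}) applies to them. Put
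\[
\Gamma=K_{J_{-1}}=\sum_ag_aw_a\langle w_a,\cdot\,\rangle,\qquad
L_{-1}=-\Gamma,\qquad L_0=D-K_{J_0},\qquad L_r=(-1)^{r+1}K_{J_r}\ \ (r\ge1).
\]
We have $DJ_{-1}=0$, $DJ_0=1-J_{-1}$ and $DJ_r=J_{r-1}$ for $r\ge1$. Eqs. (\ref{KJ}) and (\ref{lax}) therefore give
\be
\partial_tL_r=i[H,L_r]+2i[D,L_{r-1}],\qquad r\ge-1,\qquad L_{-2}=0 .
\label{Lr}
\ee
Equivalently, the formal series $L(\theta)=\sum_r\theta^rL_r$ obeys $\partial_tL(\theta)=i[H+2\theta D,L(\theta)]$. So does its $p$-th power, whose coefficients
\[
X_{p,r}=\sum_{r_1+\dots+r_p=r}L_{r_1}\cdots L_{r_p}
\]
are finite sums. Hence
\be
\partial_tX_{p,r}=i[H,X_{p,r}]+2i[D,X_{p,r-1}].
\label{X}
\ee

Let $\cal F$ be the set of finite sums of operators $f\langle g,\cdot\,\rangle$ with $f,g$ smooth. The operators $D$, $H$ and $L_r$ are symmetric and preserve $C^\infty(\mathbb T)$. Multiplication by them on either side preserves $\cal F$, and their commutators with elements of $\cal F$ have zero trace. For $r<0$, every term of $X_{p,r}$ contains $\Gamma$, so $X_{p,r}\in{\cal F}$.

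\medskip\noindent{\bf Conserved and almost conserved quantities:} Define $\sw:\mathbb C^n\to L^2$ by $\sw{\bf c}=\sum_ac_aw_a$. Then $\sw^*\sw=\bN$ and $\Gamma=\sw\bG\sw^*$. For a constant positive definite matrix $\bZ$, to be chosen later, put
\[
\se=\sw(\bN+\bZ)^{-1/2},\qquad\Pi=\se\se^*=\sum_ae_a\langle e_a,\cdot\,\rangle,\qquad B=1-\Pi .
\]
Here the $e_a$ are the images under $\se$ of the standard basis vectors. They are constant linear combinations of the $w_a$, so $\partial_tB=i[H,B]$. Also $\se^*\se\le1$, which gives $0\le\Pi\le1$ and $\|\se\|_{(0)}^2\le n$. Here and below, a function-space norm of $\se$ means that of the vector $(e_1,\dots,e_n)$. Since $B\sw=\sw(\bN+\bZ)^{-1}\bZ$, we have
\be
B\Gamma=\se\,{\bf\Omega}\,\se^*,\qquad{\bf\Omega}=(\bN+\bZ)^{-1/2}\,\bZ\bG\,(\bN+\bZ)^{1/2}.
\label{Om}
\ee

The basic object is
\[
S_p=X_{p,0}-(L_0B)^p .
\]
Every term of $X_{p,0}$ other than $L_0^p$ contains $\Gamma$, and every term of $L_0^p-(L_0B)^p$ contains $\Pi$. Thus $S_p\in{\cal F}$. By Eqs. (\ref{Lr}) and (\ref{X}),
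\[
\partial_tS_p=i[H,S_p]+2i[D,X_{p,-1}]+2i\sum_{l=0}^{p-1}(L_0B)^l\,[D,\Gamma]B\,(L_0B)^{p-1-l}.
\]
The first two terms have zero trace. Using cyclicity of the trace, the symmetry of $B(L_0B)^{p-1}$ and Eq. (\ref{Om}), we find
\be
\frac d{dt}\tr S_p=2ip\,\tr\big([D,\Gamma]B(L_0B)^{p-1}\big)
=4p\,{\rm Im}\sum_{a,b}\Omega_{ab}\,\langle e_b,D(BL_0)^{p-1}e_a\rangle .
\label{dS}
\ee
If $\bN$ is invertible one may take $\bZ=0$, and then $\tr S_p$ is exactly conserved. Keeping $\bZ$ positive gives estimates that remain uniform as $\bN$ degenerates.

\medskip\noindent{\bf Lemma.} {\it Let $m\ge1$ be an integer and $\|\bN+\bZ\|\le R_0$. There is $C=C(m,R_0,\bG)$ such that
\be
\|\bW(t)\|_{H^m}\le C\big(1+\|\se(0)\|_{H^m}\big)\qquad\text{whenever}\quad|t|\,\|{\bf\Omega}\|\le R_0 .
\label{lem}
\ee}

\noindent{\it Proof.} Choose $h$ by $h^{-m}=1+\|D^m\se(0)\|$. Then $\|\se(0)\|_{(m)}\le C$, by interpolation between orders $0$ and $m$. We prove by induction on $j\le m$ that $\|\se(t)\|_{(j)}\le C$ on the stated time interval. All constants will be independent of $h$. Since $\|\bW\|_{(j)}\le R_0^{1/2}\|\se\|_{(j)}$, the case $j=m$ gives $\|\bW(t)\|_{H^m}\le Ch^{-m}$, which is (\ref{lem}).

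The case $j=0$ is known. Let $j\ge1$, assume the bound for $j-1$, and write $y=\|\se(t)\|_{(j)}$. By (\ref{Kb}), each $K_{J_r}$ is bounded in the norms $\|\cdot\|_{(l)}$ with $l\le j-1$. Hence $\|hL_0f\|_{(l)}\le C\|f\|_{(l+1)}$ for these $l$, and
\be
\|(hL_0)^j\se\|=\|(hD)^j\se\|+O(1)=y+O(1).
\label{top}
\ee

By a {\it bracket of length $k$} we mean $\langle e_a,{\cal M}e_b\rangle$, where $\cal M$ is a product of $k$ factors, each equal to $hD$ or $hL_0$. Moving $\lfloor k/2\rfloor$ of them to the left argument, we see that such a bracket is
\be
O(1)\ \text{ if }k\le2j-2,\qquad O(y)\ \text{ if }k=2j-1,\qquad O(y^2)\ \text{ if }k=2j .
\label{br}
\ee
The first bound still holds if finitely many factors $L_r$ with $r\ne0$ are inserted in $\cal M$. It also holds with $w_a,w_b$ in place of $e_a,e_b$.

Put ${\cal E}_j=h^{2j}\,{\rm Re}\tr S_{2j}$. A term of $X_{2j,0}$ other than $L_0^{2j}$ contains $\Gamma$ and some $L_r$ with $r\ge1$. It therefore contains at most $2j-2$ factors $L_0$, and it contributes $O(1)$ to ${\cal E}_j$. Expanding $(L_0B)^{2j}$ in powers of $\Pi$, we obtain
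\[
{\cal E}_j=2j\,\|(hL_0)^j\se\|^2+{\cal R}_j+O(1).
\]
Here ${\cal R}_j$ is the real part of a signed sum of products of two or more brackets, whose lengths are positive and add up to $2j$.

If $j\ge2$, each such product contains at most one bracket of length $2j-1$ and none of length $2j$. Hence ${\cal R}_j=O(1+y)$. If $j=1$, the inequality $0\le\Pi\le1$ gives
\[
0\le-{\cal R}_1=\sum_{a,b}|\langle e_a,hL_0e_b\rangle|^2=\sum_b\langle hL_0e_b,\Pi\,hL_0e_b\rangle\le\|hL_0\se\|^2 .
\]
In both cases (\ref{top}) yields the coercivity estimate
\be
\tfrac12y^2-C\le{\cal E}_j\le C(1+y^2).
\label{coer}
\ee

Finally, take $p=2j$ in Eq. (\ref{dS}), multiply by $h^{2j}$ and expand each $B$. Each term is an entry of $\bf\Omega$ times a product of brackets whose positive lengths add up to $2j$. By (\ref{br}), every such product is $O(1+y^2)$. Thus
\[
\Big|\frac{d{\cal E}_j}{dt}\Big|\le C\|{\bf\Omega}\|(1+y^2).
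\]
Together with (\ref{coer}) and Gronwall's inequality, this bounds $y$ for $|t|\|{\bf\Omega}\|\le R_0$. \hfill$\square$

\medskip
We now fix the time $t$ at which a bound is wanted, and distinguish three cases. In the first two, $R_0$ depends only on $\bG$ and a bound on $\|\bQ_0\|$.

\medskip\noindent i) {\it Arbitrary $\bG$.} Take $\bZ=\epsilon^2{\bf I}$ with $\epsilon=(1+|t|)^{-1}$. By Eq. (\ref{Om}), $\|{\bf\Omega}\|\le\epsilon\|\bG\|(1+\|\bN\|)^{1/2}$, so the Lemma applies. Let $\nu$ be the least non-zero eigenvalue of $\bN$. Since $\sw$ vanishes on the kernel of $\bN$, we have $\|\se(0)\|_{H^m}\le(\nu+\epsilon^2)^{-1/2}\|\bQ_0\|_{H^m}$. Therefore
\be
\|\bW(t)\|_{H^m}\le C\big(1+\min\{1+|t|,\ \nu^{-1/2}\}\,\|\bQ_0\|_{H^m}\big).
\label{gen}
\ee

\noindent ii) {\it Singular semi-definite $\bG\ne0$.} Let $g_1,\dots,g_d$ be the non-zero eigenvalues, and let $\bf E$ be the projection on the first $d$ coordinates. Take
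\[
\bZ={\rm diag}\big(\epsilon^2/|g_1|,\dots,\epsilon^2/|g_d|,1,\dots,1\big),\qquad\epsilon=(1+|t|)^{-1/2}.
\]
Then $\bZ\bG=\pm\epsilon^2{\bf E}$. Hence $\epsilon^{-2}\|{\bf\Omega}\|=\epsilon^{-2}\|{\bf\Omega}^\dagger\|$ is the operator norm of $\bf E$ for the norm $|{\bf c}|_*^2={\bf c}^\dagger(\bN+\bZ){\bf c}$. Since
\[
|({\bf I}-{\bf E}){\bf c}|_*^2\le(1+\|\bN\|)\,|({\bf I}-{\bf E}){\bf c}|^2\le(1+\|\bN\|)\,|{\bf c}|_*^2 ,
\]
we get $\|{\bf\Omega}\|\le C\epsilon^2$, and the Lemma applies again. Also $\|\se(0)\|_{H^m}\le C\epsilon^{-1}\|\bQ_0\|_{H^m}$. Therefore
\be
\|\bW(t)\|_{H^m}\le C\big(1+(1+|t|)^{1/2}\|\bQ_0\|_{H^m}\big).
\label{semi}
\ee

\noindent iii) {\it Definite $\bG$.} This is the classical case, and we include the short argument. By Eq. (\ref{X}), $\tr X_{2j+1,-1}$ is conserved. It equals $-(2j+1)\sum_ag_a\|L_0^jw_a\|^2$ plus terms that contain $\Gamma$ and at most $2j-2$ factors $L_0$. As in (\ref{top}) and (\ref{br}), now with $h=1$, those terms and $\|L_0^j\bW-D^j\bW\|$ are bounded in terms of $\|\bW\|_{H^{j-1}}$. Since the $g_a$ are non-zero and of one sign, induction on $j$ bounds $\|\bW(t)\|_{H^m}$ in terms of $\|\bQ_0\|_{H^m}$ alone.

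\medskip
Finally, any linear combination $f$ of the $w_a(t)$ can be written as $\sw{\bf c}$ with ${\bf c}$ orthogonal to the kernel of $\bN$. Hence $\|f\|_{H^m}\le\nu^{-1/2}\|\bW(t)\|_{H^m}\|f\|$. We apply this to the components of $\bQ(t)$ and use (\ref{factor}) and (\ref{gen}) to obtain the following result.

\medskip\noindent{\bf Theorem 2.} {\it Let $m\ge1$ be an integer. Every smooth solution of Eq. (\ref{eq}) on $\mathbb T$ satisfies (\ref{gen}), where $\bW=e^{i\bA t}\bQ$ and $C$ depends only on $m$, $\bG$ and a bound on $\|\bQ_0\|$. In particular, $\bW$ is bounded in $H^m$, and
\[
\|\bQ(t)\|_{H^m}\asymp\|e^{-i\bA t}\bQ_0\|\qquad\text{for all }t\in\mathbb R ,
\]
with constants depending only on $m$, $\bG$, $\|\bQ_0\|_{H^m}$ and $\nu$.}

\section{Exact periodic solutions and the optimal growth rates}

We show that the powers of $t$ in (\ref{gen}) and (\ref{semi}) cannot be lowered. Let $\bu,\bv\in\mathbb C^n$ satisfy
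\be
\bu^\dagger\bG\bu=\bv^\dagger\bG\bv,\qquad\bu^\dagger\bG\bv=\omega/4>0 .
\label{uv}
\ee
Given an integer $\ell\ge1$, choose an elliptic modulus $k\in(0,1)$ and a number $\beta$ such that
\[
\beta=2\ell\,\mathsf K(k)/\pi,\qquad k^2\beta^2=\omega ,
\]
where $\mathsf K$ is the complete elliptic integral. This is possible because $k\mathsf K(k)$ increases from $0$ to $\infty$. Since $\mathsf K\ge\pi/2$, we have $k^2\le\omega/\ell^2$. The functions $\cn=\cn(\beta x,k)$ and $\sn=\sn(\beta x,k)$ have period $2\pi/\ell$, and they satisfy the Lamé equations
\[
(\partial_x^2-2\omega\sn^2)\cn=-\beta^2\cn,\qquad(\partial_x^2-2\omega\sn^2)\sn=-(\beta^2+\omega)\sn .
\]
Put $V_0=4\bu^\dagger\bG\bu+\omega$ and
\[
\widetilde\bW=e^{-i(V_0-\beta^2)t}\big[(\bu+\bv)\cn+\,ie^{i\omega t}(\bu-\bv)\sn\big].
\]
By (\ref{uv}), $(\bu+\bv)^\dagger\bG(\bu-\bv)=0$ and $2\widetilde\bW^\dagger\bG\widetilde\bW=V_0-2\omega\sn^2$. The Lamé equations now show that $\widetilde\bW$ solves Eq. (\ref{w}). So does its Galilean transform
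\[
\bW(x,t)=e^{i(\ell^2t-\ell x)}\,\widetilde\bW(x-2\ell t,t),
\]
which is $2\pi$-periodic in $x$.

Write $\cn\pm i\sn=e^{\pm i\varphi}$, where $\varphi={\rm am}(\beta x,k)$. The Fourier series of the amplitude function \cite[\S22.16]{dlmf} gives $\varphi=\ell x+k^2\psi_k(\ell x)$. Here $\psi_k$ is $\pi$-periodic, and each of its derivatives is bounded uniformly for small $k$. We shall have $\omega\le\ell^{-m}$, so that $k^2\ell^m\le\ell^{-2}$. For large $\ell$ it follows that
\be
\bW(0)=\bu+\bv\,e^{-2i\ell x}+{\bf r}_0,\qquad\bW(\pi/\omega)=\bv+\bu\,e^{-2i\ell x}+{\bf r}_1 ,
\label{swap}
\ee
where $\|{\bf r}_0\|_{H^m}+\|{\bf r}_1\|_{H^m}\le C(|\bu|+|\bv|)\ell^{-2}$. The second equality holds up to a translation and a constant phase. Thus the amplitudes of the Fourier modes $0$ and $-2\ell$ are exchanged in time $\pi/\omega$.

Fix a small $\delta\in(0,1]$. Condition (\ref{uv}) can be met with $\bu$ much larger than $\bv$ in two ways.

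\medskip\noindent i) If $\bG$ is indefinite, there are vectors with ${\bf y}^\dagger\bG{\bf y}={\bf z}^\dagger\bG{\bf z}=0$ and ${\bf y}^\dagger\bG{\bf z}=1/4$. Take
\[
\bu=\delta{\bf y},\qquad\bv=\delta\ell^{-m}{\bf z},\qquad\omega=\delta^2\ell^{-m}.
\]

\noindent ii) If $\bG\ne0$ is singular and semi-definite, choose ${\bf z}\ne0$ with $\bG{\bf z}=0$, and ${\bf y}$ with ${\bf y}^\dagger\bG{\bf y}=\pm1/4$. With the same sign, take
\[
\bu=\delta{\bf z}+\delta\ell^{-m}{\bf y},\qquad\bv=\pm\delta\ell^{-m}{\bf y},\qquad\omega=\delta^2\ell^{-2m}.
\]

In both cases (\ref{swap}) gives, for large $\ell$,
\[
\|\bW(0)\|_{H^m}\le C\delta,\qquad\|\bW(\pi/\omega)\|_{H^m}\ge c\,\delta\ell^m ,
\]
with $c,C>0$ independent of $\delta$ and $\ell$. The elapsed time is $\pi\delta^{-2}\ell^m$ in the first case and $\pi\delta^{-2}\ell^{2m}$ in the second.

Given $R>0$, fix $\delta$ with $C\delta\le R$. For large $T$, take the largest $\ell$ with $\pi/\omega\le T$. The norm reached is then at least a constant times $T$ in the first case, and a constant times $T^{1/2}$ in the second. These bounds match (\ref{gen}) and (\ref{semi}). The definite case was settled in Section 4, and for $\bG=0$ the equation is linear. We have proved the following.

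\medskip\noindent{\bf Theorem 3.} {\it Let $m\ge1$ be an integer and $R>0$. Let $\Phi(T)$ be the supremum of $\|e^{i\bA t}\bQ(t)\|_{H^m}$ over $|t|\le T$ and over all smooth solutions of Eq. (\ref{eq}) on $\mathbb T$ with $\|\bQ_0\|_{H^m}\le R$. Then, for all $T\ge0$,
\[
\Phi(T)\asymp
\begin{cases}
1&\text{if $\bG$ is definite or zero},\\
(1+T)^{1/2}&\text{if $\bG\ne0$ is singular and semi-definite},\\
1+T&\text{if $\bG$ is indefinite},
\end{cases}
\]
with constants depending only on $m$, $R$ and $\bG$.}

\medskip
If $\bA$ is diagonalizable with real spectrum, the factor $e^{i\bA t}$ may be omitted, at the cost of constants depending on $\bA$. As an example, take the coupler with balanced loss and gain
\[
\bA=\sigma_1+i\gamma_0\sigma_3,\qquad\bG={\bf I}+\alpha\sigma_1+\gamma_0\sigma_2 ,
\]
where $\sigma_j$ are the Pauli matrices, $\alpha$ and $\gamma_0$ are real, and $|\gamma_0|<1$. Here $\bA^\dagger\bG=\bG\bA$ and $\det\bG=1-\alpha^2-\gamma_0^2$. The growth exponent is $0$, $1/2$ or $1$ according as $\alpha^2+\gamma_0^2$ is less than, equal to or greater than $1$. All three regimes therefore occur inside the unbroken phase.

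\section{The non-local reduction}

In the non-local model of \cite{sinha} on the line, $\bQ^\dagger(x,t)$ in Eq. (\ref{eq}) is replaced by $\bQ^\dagger(-x,t)$. Put $r_a(x)=\bar w_a(-x)$ and $V=2\sum_ag_ar_aw_a$. Then $\overline{V(-x)}=V(x)$, and so $\partial_tw_a=iHw_a$ and $\partial_tr_a=-iHr_a$. The derivation of Eq. (\ref{lax}) is unchanged if $\bar w_a$ is replaced by $r_a$. Consequently, with $L=D-\sum_ag_aw_aD^{-1}r_a$, all the integrals $\int r_aL^pw_b\,dx$ are conserved as long as the solution is a Schwartz function.

The potential $V$ is now complex and $L$ is not self-adjoint, so positivity is lost. No analogue of Theorem 1 can hold in general. If $\bG$ has a positive eigenvalue, the system contains the scalar equation of Ablowitz and Musslimani. Its one-soliton solutions with unequal parameters develop a pole at $x=0$ in finite time \cite{am}, and their $L^2$ norm diverges there.

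\section{Summary and discussions}

We have shown that the integrability of the local vector NLSE with pseudo-hermitian loss and gain controls the size of its solutions for every signature of the non-linearity. On the line, the control comes from the matrix spectral measure of a self-adjoint Lax operator. It covers all Sobolev exponents above the scaling value $-1/2$ and is uniform on bounded sets of data. On the circle, it comes from the traces of the finite-rank operators $S_p$. Every periodic solution is bounded once $e^{-i\bA t}$ is factored out. Large growth from bounded data requires a small non-zero eigenvalue of the Gram matrix, and its optimal rate depends only on the type of $\bG$, not on the order of the Sobolev norm.

The results are a priori estimates for smooth solutions, and we do not claim well-posedness for $s<0$. On the circle we have treated only integer orders. It would be interesting to remove these two limitations, and to see whether the same conserved quantities give soliton resolution for indefinite $\bG$.

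\end{document}
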